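\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ch}{ch}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\IK}{\mathrm{IK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\partial}
\newcommand{\dv}{\partial^{\mathsf v}}
\newcommand{\Tv}{T^{\mathsf v}}
\newcommand{\std}[2]{\widetilde{\mathcal S}^{s}_{#1,#2}}

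\title{Stable exotic smooth structures by scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goette, Igusa and Williams proved that, up to torsion, a stable tangential smoothing of a manifold bundle is determined by a homology class in the total space, and they computed the group of all such smoothings tensored with $\RR$. We give a short proof. Once the bundle is thickened so that its fibers are framed, restriction to small vertical balls identifies this group with a compactly supported generalized cohomology group of the total space. Ordinary Poincar\'e duality does the rest.

The inputs are classical smoothing theory for a single manifold and the homotopy groups of the stable $h$-cobordism space of a point. Compatibility with stratified embeddings, which is needed in the applications to higher torsion, becomes a case of excision.
\end{abstract}

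\maketitle
\tableofcontents

\section*{Introduction and outline}

A topological bundle of compact manifolds may carry many fiberwise smooth structures, even when its vertical tangent bundle is prescribed. Dwyer, Weiss and Williams \cite{DWW} described the space of these structures after stabilization by disk bundles. Goette, Igusa and Williams \cite{GIW} turned that description into a computation by ordinary homology groups of the total space. The resulting \emph{smooth structure class} refines the relative Igusa--Klein higher torsion \cite{GI}.

The proof in \cite{GIW} has four stages. Immersion theory is used to smooth a core of the bundle. The remaining problem is recognized as a homology theory of the fiber by a theorem of Burghelea and Lashof \cite[Theorem H]{BL77}. A duality theorem for section spaces converts fiberwise homology into homology of the total space. Finally, the inductions over the base are repeated for stratified subbundles, in order to obtain the naturality needed in \cite{GI}.

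Here we give a proof which needs none of these stages. It treats stable smoothings contravariantly, as objects which can be restricted to open sets. Restricting one to a small vertical ball around each point gives a map from the total space to the space $Z_n$ of stable tangential smoothings of $\RR^n$. A good cover shows that no information is lost, and the same fact shows that the spaces $Z_n$ form a spectrum. In particular we never compare geometric stabilization with a suspension map built from the spaces $\Top(m)/O(m)$, as is done in \cite{BL77} (see \cite{GKK} for a recent use). We only need stabilization to be local, and a suitable rounding of corners makes it strictly so.

\subsection{Main results}

Let $p:M\to B$ be a smooth bundle with compact fiber $X$ over a compact oriented $q$-manifold. Let $\bd B=\bd_0B\cup\bd_1B$ be a decomposition into two submanifolds which meet along their boundaries. We write $M_A=p^{-1}(A)$, and $\dv M$ for the union of the boundaries of the fibers. Put
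\[
 \bd_0M=\dv M\cup M_{\bd_0B},\qquad M^\circ=M-\bd_0M .
\]
Let $\std{B}{\bd_0B}(M)$ be the space of tangential smoothings of $M$ which are standard over $\bd_0B$, stabilized over all linear disk bundles on $M$. Two components of this space are added by placing representatives side by side. The following is Theorem 2.2.3 of \cite{GIW}, together with its complements, Proposition 2.2.4 and Corollary 2.4.3.

\begin{mainthm}
The space $\std{B}{\bd_0B}(M)$ is an infinite loop space, its components form a finitely generated abelian group, and there is an isomorphism
\[
 \Theta_M:\pi_0\std{B}{\bd_0B}(M)\otimes\RR\xrightarrow{\ \cong\ }
 \bigoplus_{k>0}H_{q-4k}(M,M_{\bd_1B};\RR)
\]
with the following properties.
\begin{enumerate}
\item It is unchanged when $M$ is replaced by a linear disk bundle over $M$.
\item If $M\to B$ is a linear disk bundle, then $p_\ast\Theta_M(M')$ is Poincar\'e dual to the higher torsion $\tau^\IK(M')$.
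\item It is natural for codimension $0$ embeddings of bundles, including stratified embeddings.
\end{enumerate}
\end{mainthm}

If $M$ is oriented, the target is also $\bigoplus_{k>0}H^{\dim X+4k}(M,\bd_0M;\RR)$, by duality. We construct $\Theta_M$ directly and prove these properties for it. From \cite{GIW} we take only the definitions.

Two results of manifold theory are quoted, and \cite{GIW} depends on both. The first is unstable smoothing theory for one manifold (Theorem \ref{classical}), which enters there through \cite{BL77}. The second is the calculation of the homotopy groups of the stable $h$-cobordism space $\cH(\ast)$ (Theorem \ref{coefficients}). Property (2) also uses the basic properties of $\tau^\IK$.

\subsection{Outline of paper}

Section \ref{sec1} contains the geometry. After setting up tangential smoothings (\ref{ss11}) and their stabilization (\ref{ss12}), we draw the needed consequences of classical smoothing theory (\ref{ss13}). In (\ref{ss14}) we prove that for a framed bundle $N$ with $n$-dimensional fibers
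\[
 \std{B}{\bd_0B}(N)\simeq\Map\bigl((N,\bd_0N),(Z_n,\ast)\bigr).
\]
Section \ref{sec2} is formal. We make the $Z_n$ into a spectrum (\ref{ss21}), construct $\Theta_M$ and prove (1) and (2) in (\ref{ss22}), and prove (3) in (\ref{ss23}).

\subsection{Acknowledgments}

The theorem belongs to the authors of \cite{DWW} and \cite{GIW}. Scanning goes back to Segal and McDuff \cite{McD,Se79}. The treatment of smoothings as a sheaf, and the model of linearizations used below, come from \cite[Essay V]{KS}. Section spaces like those in \eqref{sections} are a classical tool in concordance theory \cite{BL77,GKK}. That the vertical boundary can be ignored stably is also shown in \cite{GIW}, by smoothing the core. Rounding corners by means of a defining function is a standard device. The contribution of this paper is the way these ideas are combined.

\section{Smoothing theory}\label{sec1}

Spaces are simplicial sets whose $j$-simplices are families over $\Delta^j$, as in \cite[Essay V]{KS}. An equivalence is a weak homotopy equivalence. In this section the fibers of a bundle may be noncompact unless we say otherwise. They may have boundary, but no corners. We put $\inter M=M-\dv M$, and regard a single manifold as a bundle over a point.

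\subsection{Tangential smoothings}\label{ss11}

\begin{defn}
Let $M\to B$ be a smooth bundle. A \emph{smoothing} of $M$ is a smooth structure on the underlying topological manifold for which $M$ and $\dv M$ submerse onto $B$. A \emph{linearization} is a fiberwise smooth structure on the vertical tangent microbundle
\[
 \inter M\times_B\inter M\to\inter M .
\]
That is, it is the germ along the diagonal of a maximal atlas of microbundle charts whose transition maps are smooth on the fibers, with all fiber derivatives continuous. Applying a smoothing to the second factor gives a map
\[
 d:\Sm(M)\to\Lin(M)
\]
from smoothings to linearizations. The given smooth structure provides base points, which we call \emph{standard}. The space $\cT(M)$ of \emph{tangential smoothings} is the homotopy fiber of $d$ over the base point. For a closed set $C\subseteq M$, the subspace $\cT(M,C)$ consists of the simplices which are standard in a neighborhood of $C$, and similarly for $\Sm(M,C)$ and $\Lin(M,C)$.
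\end{defn}

Up to contractible choice a linearization is a vector bundle structure on the microbundle, as one sees by taking tangent spaces along the diagonal. Omitting $\dv M$ makes no difference, because $\inter M\simeq M$. So, for a compact manifold $X$, the spaces $\Sm(X)$ and $\Lin(X)$ are the homotopy fibers over $X$ of the maps from the moduli spaces of smooth and of linearized manifolds to that of topological manifolds. Thus $\cT(M,M_A)$ is the space $\widetilde{\mathcal S}^{t/d}_{B,A}(M)$ defined in \cite[\S1.4]{GIW}.

We use two features of the definition.

(i) \emph{Locality.} Tangential smoothings pull back along smooth maps which embed each fiber as an open subset of a fiber, and they can be glued over open covers. In particular, one which is standard outside a closed set, its \emph{support}, is determined by its restriction to any neighborhood of that set.

(ii) \emph{Families are sections.} Let $B$ be compact and let $P\subseteq M$ be a closed subbundle. Then $\cT(M,P\cup M_{\bd_0B})$ is equivalent to the space of sections, trivial over $\bd_0B$, of a fibration over $B$ with fibers $\cT(M_b,P_b)$. This is the usual classification of families by maps into moduli spaces.

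\subsection{Stabilization}\label{ss12}

For a smooth Euclidean vector bundle $\xi$ over $M$, let $\sigma^\xi M$ be obtained from the disk bundle $D(\xi)$ by collapsing each disk over $\dv M$ to a point. Choose a smooth function $\rho\ge0$ on $M$ which vanishes exactly on $\dv M$ and has nonzero vertical derivative there. Then $(x,u)\mapsto(x,\sqrt{\rho(x)}\,u)$ is a homeomorphism from $\sigma^\xi M$ onto
\begin{equation}\label{round}
 \{(x,v)\in\xi : |v|^2\le\rho(x)\}.
\end{equation}

\begin{lem}\label{rounding}
This homeomorphism makes $\sigma^\xi M$ a smooth bundle whose fibers have no corners. The smooth structure does not depend on $\rho$, and over $\inter M$ it is that of $D(\xi)$.
\end{lem}

\begin{proof}
The last assertion is clear. Near $\dv M$ we may take $\rho$ as one of the vertical coordinates of $M$. Replacing it by $\rho-|v|^2$ gives half-space charts for \eqref{round}. Any other choice of $\rho$ has the form $\phi\rho$ with $\phi$ smooth and positive. The two embeddings then differ by the diffeomorphism $(x,v)\mapsto(x,\sqrt{\phi(x)}\,v)$ of $\xi$.
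\end{proof}

The set \eqref{round} is $D(\xi)$ with its corners rounded. It is identified with $D(\xi)$ by means of a collar, which is a contractible choice in both the smooth and the topological category. We take it as our model of the disk bundle.

Write $\sigma^kM$ when $\xi=\varepsilon^k$ is trivial, and $\sigma=\sigma^1$. By the lemma, every smoothing of $M$ induces a smoothing of the fixed topological bundle $\sigma^kM$, with no choices and compatibly with restriction to open sets. Using the function $\rho-|v|^2$ on \eqref{round} shows that $\sigma\sigma^kM=\sigma^{k+1}M$. A linearization of $M$ induces the product linearization on $\inter\sigma^kM=\inter M\times\inter D^k$, and these two constructions commute with $d$. Let $\pi:\sigma^kM\to M$ be the projection, and put
\[
 \cT_k(M,C)=\cT(\sigma^kM,\pi^{-1}C),\qquad
 \cT_\infty(M,C)=\colim_k\cT_k(M,C).
\]
We omit $C$ when it is empty. Properties (i) and (ii) carry over, with supports now measured in $M$. Note that $\cT_\infty(\sigma M)=\cT_\infty(M)$.

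If $M$ is compact and $\nu$ is any vector bundle over it, the bundles $\nu\oplus\varepsilon^k$ are cofinal among all vector bundles over $M$. So the definition of the stable smoothing space reads
\begin{equation}\label{cofinal}
 \std{B}{\bd_0B}(M)\simeq\cT_\infty(N,N_{\bd_0B}),\qquad N=\sigma^\nu M .
\end{equation}

\subsection{Classical smoothing theory}\label{ss13}

\begin{thm}[Morlet, Burghelea--Lashof, Kirby--Siebenmann]\label{classical}
Let $m\ge5$.
\begin{enumerate}
\item[(a)] Let $X$ be a smooth $(m+1)$-manifold, not necessarily compact, and let $C\subseteq X$ be closed. Passing to tangent microbundles is an equivalence from $\Sm(X,C)$ to the space of pairs of vector bundle structures on $\tau X$ and $\tau\bd X$ which are standard near $C$ and compatible with $\tau X|\bd X\cong\tau\bd X\oplus\varepsilon^1$.
\item[(b)] The homotopy fiber $F_m$ of $\Top(m)/O(m)\to\Top(m+1)/O(m+1)$ is $(m-1)$-connected.
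\end{enumerate}
\end{thm}

For (a) see \cite[Essay V]{KS} and \cite{BL74}. It is often stated with the boundary held fixed. The form above results from applying that statement to the base and to the fibers of the restriction $\Sm(X,C)\to\Sm(\bd X,C\cap\bd X)$. Part (b) is a weak form of \cite[Essay V, 5.2]{KS}.

By (a), the map $d$ is a homotopy pullback of the map from vector bundle structures on $\tau\bd X$ to those on $\tau\bd X\oplus\varepsilon^1$. Taking homotopy fibers gives
\begin{equation}\label{sections}
 \cT(X,C)\simeq\Gamma(\bd X,C\cap\bd X;F_m).
\end{equation}
The right side is the space of sections, trivial near $C\cap\bd X$, of a fibration over $\bd X$ with pointed fiber $F_m$. Passing to tangent microbundles is a local operation, so \eqref{sections} is natural for restriction to open subsets of $X$ and for inclusions of the closed sets $C$. We will use it for one dimension at a time.

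\begin{lem}[the boundary is stably invisible]\label{boundary}
Let $P$ be a union of components of $\bd X$, and let $C$ be either $P$ or a closed collar of $P$. Then $\cT_\infty(X,C)\to\cT_\infty(X)$ is an equivalence.
\end{lem}

\begin{proof}
Let $n=\dim X$. The part of $\bd\sigma^kX$ over $C$ is a closed submanifold, namely a copy of $P$ or of $P\times D^k$. So for large $k$, \eqref{sections} gives a homotopy fiber sequence
\[
 \cT_k(X,C)\to\cT_k(X)\to\Gamma(P;F_{n+k-1}).
\]
Since $\dim P=n-1$ and $F_{n+k-1}$ is $(n+k-2)$-connected, the last space is $(k-1)$-connected. Let $k\to\infty$.
\end{proof}

Recall that $\cH(\ast)=\colim_kH(D^{k-1})$. Here $H(D^{k-1})$ classifies smooth bundles of $h$-cobordisms on $D^{k-1}$, and the maps take the product with an interval \cite[\S1.1]{GIO}. For $k\ge6$, by the $h$-cobordism theorem and the uniqueness of collars and disks, $H(D^{k-1})$ equally classifies smooth bundles with fibers homeomorphic to $D^k$ which are identified with $D^k$ near a given boundary point $x_0$.

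\begin{lem}[smoothings of a point]\label{point}
$\cT_\infty(\ast)\simeq\cH(\ast)$.
\end{lem}

\begin{proof}
Let $x_0=(-1,0,\dots,0)$. By Lemma \ref{boundary},
\[
 \cT_\infty(\ast)=\cT_\infty(D^1)\simeq\cT_\infty(D^1,\{-1\})=\colim_k\cT(D^k,x_0).
\]
The forgetful maps $\cT(D^k,x_0)\to\Sm(D^k,x_0)\to H(D^{k-1})$ commute with stabilization. The first is an equivalence: $D^k$ deforms to $x_0$, so $\Lin(D^k,x_0)$ is contractible. For $k\ge6$ the fiber of the second is the group of homeomorphisms of $D^k$ which are the identity near $x_0$. These are the compactly supported homeomorphisms of a half-space, and the Alexander trick $f_t(x)=tf(x/t)$, $f_0=\id$, contracts this group.
\end{proof}

\subsection{The scanning theorem}\label{ss14}

Let $N\to B$ have $n$-dimensional fibers and be \emph{framed}, meaning that the vertical tangent bundle of $\inter N$ is trivialized. A \emph{chart} is a smooth embedding $e$ of $\RR^n$ into a fiber of $\inter N$ whose derivative at $0$ is the given frame. For an open set $U\subseteq N$, let $\widehat U$ be the simplicial set of smooth families of charts with image in $U$. By the existence and uniqueness of tubular neighborhoods, $e\mapsto e(0)$ is an equivalence $\widehat U\simeq U$.

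Put $Z_n=\cT_\infty(\RR^n)$. The \emph{scanning map} is
\[
 s:\cT_\infty(N)\to\Map(\widehat N,Z_n),\qquad s(\alpha)(e)=e^\ast\alpha .
\]
It is the colimit of the maps $\cT_k(N)\to\Map(\widehat N,\cT_k(\RR^n))$ given by the same formula. If $\alpha$ is standard on $U$, then $s(\alpha)$ sends $\widehat U$ to the base point.

Let $\Map(N,\bd_0N;Z_n)$ be the space of maps $\widehat N\to Z_n$ which are trivial on $\widehat U$ for some neighborhood $U$ of $\bd_0N$. Because $\bd_0N$ has collars, this is a model for the space of maps $(N,\bd_0N)\to(Z_n,\ast)$.

\begin{thm}[scanning theorem]\label{scanning}
If $N\to B$ is a compact framed bundle, then both maps
\[
 \cT_\infty(N,N_{\bd_0B})\xleftarrow{\ \supseteq\ }\cT_\infty(N,\bd_0N)
 \xrightarrow{\ s\ }\Map(N,\bd_0N;Z_n)
\]
are equivalences.
\end{thm}

This follows from the case of a single manifold.

\begin{lem}\label{single}
Let $X$ be a framed $n$-manifold such that $X$ and $\bd X$ are homotopy equivalent to finite complexes. Let $C$ be a closed collar of $\bd X$, and $V\subseteq C$ the corresponding open collar. Then
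\[
 s:\cT_\infty(X,C)\to\Map\bigl((\widehat X,\widehat V),(Z_n,\ast)\bigr)
\]
is an equivalence.
\end{lem}

\begin{proof}[Proof of Theorem \ref{scanning}]
All three spaces are spaces of sections over $B$ which are trivial over $\bd_0B$. Both maps commute with change of base, so they are induced by maps of fibrations. We may therefore assume that $B$ is a point. The left map is then an equivalence by Lemma \ref{boundary}. The right map is the direct limit, over smaller and smaller collars, of the equivalences of Lemma \ref{single}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Fix $k\ge6$ and put $Z=\cT_k(\RR^n)$. We first show that
\begin{equation}\label{open}
 s:\cT_k(Y)\to\Map(\widehat Y,Z)
\end{equation}
is an equivalence for every framed $n$-manifold $Y$ without boundary. For open sets $U\subseteq Y$ we have $\sigma^kU=U\times D^k$, so \eqref{sections} gives a natural equivalence
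\begin{equation}\label{local}
 \cT_k(U)\simeq\Gamma(U\times S^{k-1};F_{n+k-1}).
\end{equation}

Suppose that $Y$ is contractible, and choose a chart $e$. Evaluation at $e$ is an equivalence $\Map(\widehat Y,Z)\to Z$. Its composite with $s$ is restriction to the open set $e(\RR^n)$. This is an equivalence by \eqref{local}, since $e$ is a homotopy equivalence. So \eqref{open} is an equivalence in this case.

In general, choose a locally finite open cover of $Y$ whose nonempty finite intersections $U_I$ are contractible. Then $Y$ is the homotopy colimit of the $U_I$ \cite[\S4]{Se68}. Hence both sides of \eqref{open} are the homotopy limits of their values on the $U_I$, the left side because of \eqref{local}. This proves the claim.

Now take $Y=\inter X$ and $V'=V\cap Y$. By locality $\cT_k(X,C)=\cT_k(Y,C\cap Y)$, and scanning gives a commuting diagram
\[
\xymatrix{
 \cT_k(X,C)\ar[r]\ar[d]&\cT_k(Y)\ar[r]\ar[d]^\simeq&\cT_k(V')\ar[d]^\simeq\\
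 \Map\bigl((\widehat X,\widehat V),(Z,\ast)\bigr)\ar[r]&\Map(\widehat Y,Z)\ar[r]&\Map(\widehat{V'},Z).
}
\]
The rows are homotopy fiber sequences. For the top row this follows from \eqref{sections}, since $C\cap Y$ is a closed submanifold of $Y$ and $V'\to C\cap Y$ is a homotopy equivalence. So the left arrow is an equivalence. Finally let $k\to\infty$. Maps out of $(\widehat X,\widehat V)\simeq(X,\bd X)$ commute with this colimit up to equivalence, because the pair has the homotopy type of a finite pair.
\end{proof}

\section{Homotopy theory}\label{sec2}

\subsection{The spectrum of local smoothings}\label{ss21}

We have $Z_n=\cT_\infty(\RR^n\times D^1)$. Let $Z_n'$ be the subspace of simplices with support in $\RR^n\times(-a,a)$ for some $a<1$. Consider
\begin{equation}\label{structure}
 Z_n\xleftarrow{\ \supseteq\ }Z_n'\longrightarrow\Map(D^1,\bd D^1;Z_{n+1})\simeq\Omega Z_{n+1},
\end{equation}
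where the second map sends $\beta$ to $e'\mapsto(\id\times e')^\ast\beta$. For each fixed $a$, the first map is an equivalence by Lemma \ref{boundary}. So is the second, by Lemma \ref{single} for $X=\RR^n\times D^1$, because $e'\mapsto\id\times e'$ is an equivalence between the pairs of chart spaces involved. Taking the union over $a$, we see that \eqref{structure} makes the $Z_n$ into an $\Omega$-spectrum $\bZ$.

\begin{thm}[\cite{Bo,Dw,FH,WJR}; see {\cite[\S1]{GIO}}]\label{coefficients}
The space $\cH(\ast)$ is connected and its homotopy groups are finitely generated. The rank of $\pi_i\cH(\ast)$ is $1$ if $i$ is a positive multiple of $4$, and $0$ otherwise.
\end{thm}

By Lemma \ref{point}, $\pi_i\bZ=\pi_i\cH(\ast)$ for $i\ge0$. By \eqref{local} and Theorem \ref{classical}(b), $Z_n$ is $(n-1)$-connected, so $\pi_i\bZ=0$ for $i<0$. Fix isomorphisms $\pi_{4k}\bZ\otimes\RR\cong\RR$ for $k>0$. Any choice will do, except in Proposition \ref{normalization}.

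Let $h^\ast$ be the cohomology theory represented by $\bZ$. On a finite pair $(K,K')$ it is finitely generated in each degree, by induction on cells. Dold's character \cite{Do} is an isomorphism
\[
 \ch:h^n(K,K')\otimes\RR\cong\bigoplus_{k>0}H^{n+4k}(K,K';\RR)
\]
which is natural, commutes with suspension, and is the chosen isomorphism on coefficients.

Write $h^n_c(U)$ for the colimit of the groups $h^n(U,U-K)$ over compact $K\subseteq U$. For a compact framed bundle $N$, Theorem \ref{scanning} says that every element of $\pi_0\cT_\infty(N,N_{\bd_0B})$ has a representative with compact support in $N^\circ$, and that scanning gives a bijection
\begin{equation}\label{bijection}
 s_N:\pi_0\cT_\infty(N,N_{\bd_0B})\xrightarrow{\ \cong\ }h^n(N,\bd_0N)=h^n_c(N^\circ).
\end{equation}
By excision, the class of a representative with support $K$ can be read off in $h^n(U,U-K)$ for any open neighborhood $U$ of $K$.

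\begin{lem}\label{suspension}
Give $\sigma N$ the product framing. Then $s_{\sigma N}$ is the composite of $s_N$ with the suspension isomorphism $h^n_c(N^\circ)\cong h_c^{n+1}(N^\circ\times(-1,1))$. Moreover, $s_N$ is additive.
\end{lem}

\begin{proof}
Choose a representative $\alpha$ with compact support in $(\sigma N)^\circ=N^\circ\times(-1,1)$. Then $\alpha$ is also a point of $\cT_\infty(N,\bd_0N)$, and its scan on $N$ takes values in $Z_n'$. For charts $e$ of $N$ and $e'$ of $D^1$ we have
\[
 (e\times e')^\ast\alpha=(\id\times e')^\ast(e^\ast\alpha).
\]
Thus, on the product charts $\widehat N\times\widehat{D^1}\simeq\widehat{\sigma N}$, the scan of $\alpha$ on $\sigma N$ is adjoint to its scan on $N$ followed by \eqref{structure}. This is the first assertion.

To add two classes, one represents them in this way, compresses their supports by isotopies into $N^\circ\times(-1,0)$ and $N^\circ\times(0,1)$, and takes the union. This is the little cubes addition of \cite[\S1.5]{GIW}. For disjoint compact sets $K_1,K_2\subseteq U$ we have
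\[
 h^\ast(U,U-(K_1\cup K_2))=h^\ast(U,U-K_1)\oplus h^\ast(U,U-K_2).
\]
By excision, the two components of the scan of the union are the scans of the two pieces. So $s_{\sigma N}$ is additive, and therefore so is $s_N$.
\end{proof}

\subsection{The smooth structure class}\label{ss22}

\subsubsection{Construction of $\Theta_M$}

Let $M\to B$ be as in the Main Theorem. A \emph{thickening} of $M$ is a bundle $N=\sigma^\nu M$ together with a framing. Up to homotopy this is a monomorphism $\Tv M\to M\times\RR^n$ of the vertical tangent bundle, with $\nu$ as its complement. So thickenings exist.

By \eqref{cofinal} and Theorem \ref{scanning}, $\std{B}{\bd_0B}(M)$ is equivalent to the infinite loop space $\Map(N,\bd_0N;Z_n)$. By \eqref{bijection} and Lemma \ref{suspension}, its components under addition form the finitely generated abelian group $h_c^n(N^\circ)$.

The manifold $N^\circ$ has dimension $q+n$ and is oriented by $B$ and the framing. Its boundary is the part over $\bd B-\bd_0B$, so projection gives a homology isomorphism $(N^\circ,\bd N^\circ)\to(M,M_{\bd_1B})$. Let $D$ denote Poincar\'e duality. We use the usual sign for $n=0$, and for $n>0$ the sign which makes $D$ commute with suspension. Define $\Theta_M$ to be the composite
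\begin{align*}
 \pi_0\std{B}{\bd_0B}(M)\otimes\RR
 &\xrightarrow{\ s_N\ }h^n_c(N^\circ)\otimes\RR
 \xrightarrow{\ \ch\ }\bigoplus_{k>0}H_c^{n+4k}(N^\circ;\RR)\\
 &\xrightarrow{\ D\ }\bigoplus_{k>0}H_{q-4k}(N^\circ,\bd N^\circ;\RR)
 \longrightarrow\bigoplus_{k>0}H_{q-4k}(M,M_{\bd_1B};\RR).
\end{align*}

\begin{thm}\label{main}
The map $\Theta_M$ is an isomorphism and is independent of the thickening. It is unchanged when $M$ is replaced by a linear disk bundle over $M$.
\end{thm}

\begin{proof}
Each of the four arrows is an isomorphism. Replacing $N$ by $\sigma N$ does not change the composite, by Lemma \ref{suspension}, since $\ch$ and $D$ commute with suspension.

Any two monomorphisms $\Tv M\to M\times\RR^n$ are homotopic once $n$ is large. So, after applying $\sigma$ often enough, any two thickenings are the ends $N_0,N_1$ of a thickening $N$ of $M\times I\to B\times I$. Pull a given stable smoothing back to $B\times I$ and scan it on $N$. This gives a class in $h^n(N,\dv N\cup N_{\bd_0B\times I})$ which restricts to the two classes obtained from $N_0$ and $N_1$. They therefore correspond under an isomorphism $N_0\cong N_1$ of disk bundles over $M$ which preserves orientations. So they have the same image in the homology of $(M,M_{\bd_1B})$.

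The last assertion follows, because a thickening of $\sigma^\xi M$ is also a thickening of $M$.
\end{proof}

\begin{rem}
When $B$ is a point, $N/\bd N$ is $n$-dual to $X_+$ by Atiyah duality. Theorem \ref{scanning} then identifies the stable tangential smoothings of $X$ with $\Omega^\infty(X_+\wedge\bZ)$. So the homology theory used in \cite{GIW} appears here as a consequence.
\end{rem}

\subsubsection{Normalization}

We use three known properties of higher torsion \cite{Ig02,Ig08}; see also \cite[\S2]{GIO}. First, it is natural and is unchanged on passing to a linear disk bundle over the total space. It therefore defines classes $\tau^\IK_{2k}\in H^{4k}(\cH(\ast);\RR)$. Second, it is additive when $h$-cobordism bundles are placed side by side. Third, $\tau^\IK_{2k}$ is nonzero on $\pi_{4k}\cH(\ast)$. We now take $\tau^\IK_{2k}$ as our isomorphism $\pi_{4k}\bZ\otimes\RR\cong\RR$.

\begin{prop}\label{normalization}
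If $M\to B$ is a linear disk bundle and $M'$ represents an element of $\pi_0\std{B}{\bd_0B}(M)$, then $p_\ast\Theta_M(M')=D\tau^\IK(M')$.
\end{prop}

\begin{proof}
Both sides are invariant under stabilization, so we may take $M=N=B$ and $n=0$. Then the scan of $M'$ is its classifying map $(B,\bd_0B)\to(Z_0,\ast)$. It suffices to show that $\ch$ and $\tau^\IK$ define the same class in $H^{4k}(Z_0;\RR)$. Both classes are primitive: $\ch$ is additive for the loop sum, and $\tau^\IK$ is additive for juxtaposition, which is the same operation by Lemma \ref{suspension}. They agree on spherical homology classes by our choice. These generate the real Pontryagin algebra of the connected loop space $Z_0$ \cite[Appendix]{MM}, and a primitive class vanishes on decomposables. So the two classes are equal.
\end{proof}

\subsection{Stratified embeddings}\label{ss23}

Let $E\to L$ and $W\to B$ be compact smooth bundles, with $\bd L=\bd_0L\cup\bd_1L$. Let $j:E\to W$ be a codimension $0$ embedding which covers a map $\lambda:(L,\bd_1L)\to(B,\bd_1B)$. Assume that $\lambda$ restricts to a local diffeomorphism $L-\bd_0L\to B-\bd_0B$, and use it to orient $L$. This includes embeddings of bundles over $B$, as well as the stratified embeddings of \cite[\S1.5]{GIW}. No transversality or triangulation is needed.

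The map $j$ restricts to an open embedding $E^\circ\to W^\circ$. A stable smoothing of $E$ with compact support over $E^\circ$ can thus be transplanted to $W$ and extended by the standard structure. This is the map $j_\ast$ in the top row below.

\begin{thm}\label{stratified}
The following diagram commutes.
\[
\xymatrix{
 \pi_0\std{L}{\bd_0L}(E)\otimes\RR\ar[r]^{j_\ast}\ar[d]_{\Theta_E}&
 \pi_0\std{B}{\bd_0B}(W)\otimes\RR\ar[d]^{\Theta_W}\\
 \bigoplus_{k>0}H_{q-4k}(E,E_{\bd_1L};\RR)\ar[r]^{j_\ast}&
 \bigoplus_{k>0}H_{q-4k}(W,W_{\bd_1B};\RR)
}
\]
\end{thm}

\begin{proof}
Choose a thickening $N_W$ of $W$ and pull it back to a thickening $N_E$ of $E$. Then $N_E^\circ$ is an open subset of $N_W^\circ$, with the same framing and orientation. Let $\alpha$ have compact support $K\subseteq N_E^\circ$. Since $j_\ast\alpha$ has support $K$ and equals $\alpha$ on $N_E^\circ$, the two scans correspond under the excision isomorphism
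\[
 h^n(N_W^\circ,N_W^\circ-K)\cong h^n(N_E^\circ,N_E^\circ-K).
\]
So scanning carries $j_\ast$ to extension by zero, $h^n_c(N_E^\circ)\to h^n_c(N_W^\circ)$. The character commutes with extension by zero, and Poincar\'e duality turns it into the map induced in homology by the inclusion. Now project to $E$ and $W$.
\end{proof}

Together with Theorem \ref{main} and Proposition \ref{normalization}, this completes the proof of the Main Theorem.

\end{document}
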